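\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\hs}{\hat\sigma}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{On the dimensions and levels of strongly modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd or squarefree integer $\ell$ we determine the dimensions in
which a strongly modular lattice of level $\ell$ exists. For arbitrary
integral lattices we prove a sharp bound for the group of involutions fixing
the class, which contains and strengthens the two bounds of Quebbemann and
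Rains. This bound is the exact condition for existence for all levels outside
a set of density zero, and for every level it becomes sufficient when the
dimension is doubled. We also construct, in each dimension, indecomposable
lattices fixed by the largest possible number of involutions.
\end{abstract}

\section*{Introduction}

An integral euclidean lattice is strongly modular if it is isometric to each
of its rescaled partial duals. The notion is due to Quebbemann \cite{Q};
examples and general theory can be found in \cite{N}, \cite{RS}. Let us say
that $\ell$ \emph{occurs in dimension} $n$ if there is such a lattice, even or
odd, of level $\ell$ and dimension $n$. Rains \cite{R} settled the case $n=2$
by means of class groups. Quebbemann and Rains \cite{QR} raised the general
question and showed that the number $s$ of primes dividing $\ell$ is at most
$2[n/2]$, and at most $2v_2(n)$ if $\ell$ is squarefree. They attained both
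bounds with specially chosen levels. For a prescribed squarefree level their
results leave the least dimension between $2^{s/2}$ and $2^s$.

We answer the question for all odd and all squarefree levels
(Theorem~\ref{main}). In the squarefree case the dimensions are exactly the
multiples of $2^{[s/2]+1}$, unless $s$ is even and the Legendre symbols among
the prime factors of $\ell$ satisfy an explicit condition, and then they are
the multiples of $2^{s/2}$.

For general levels the two bounds of \cite{QR} interact. If $t$ primes divide
$\ell$ to an odd power and $u$ primes to a positive even power, then
necessarily
\begin{equation}\label{adm}
n=2^{\lceil t/2\rceil}f \quad (f\in\Z),\qquad
u\le\begin{cases} 2[f/2] & \text{if $t$ is even,}\\
[3f/2] & \text{if $t$ is odd.}\end{cases}
\end{equation}
This is proved in Section~2, in a form valid for every integral lattice.
Conversely, \eqref{adm} implies that $\ell$ occurs in dimension $2n$, and for
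all $\ell$ outside a set of density zero it implies that $\ell$ occurs in
dimension $n$ (Section~5). We do not remove the factor $2$ for those
exceptional levels which are even and not squarefree. The last section
confirms the expectation, stated in \cite[Section~2]{QR}, that indecomposable
lattices reach the bound $2[n/2]$ for every $n$.

\section{Similarities and local lattices}

Let $\Lambda\subset\R^n$ be an integral lattice. Its level $\ell$ is the
exponent of $\Lambda^*/\Lambda$. Write $\ell_p=p^{v_p(\ell)}$ and
$\ell=\ell'\ell''$, where $\ell'$ is the product of the $\ell_p$ with
$v_p(\ell)$ odd. The divisors $m$ of $\ell$ prime to $\ell/m$ form an
elementary abelian 2-group $W(\ell)$ with basis the $\ell_p$, $p\mid\ell$. Put
$\Lambda_m=\sqrt m(\Lambda^*\cap m^{-1}\Lambda)$. As in \cite{QR}, $I(\Lambda)$
is the group of those $m$ for which $\Lambda_m\cong\Lambda$, $B(\Lambda)$ is
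its subgroup of perfect squares, and $d$ denotes dimension over $\F_2$. Strong
modularity means $I(\Lambda)=W(\ell)$.

By \cite[Section~1]{QR}, the $\sigma\in\Ort_n(\R)$ with
$\sigma\Lambda_m=\Lambda$ for some $m=m(\sigma)$ form a finite group, which
$m$ maps homomorphically onto $I(\Lambda)$. Let $G$ be a Sylow 2-subgroup and
$V=\Lambda\otimes\Q$. More generally, a \emph{triple of level $\ell$} consists
of a positive definite rational space $V$, a finite 2-group
$G\subset\Ort(V\otimes\R)$ and a homomorphism $m:G\to W(\ell)$ such that all
similarities
\[
\hs=\sqrt{m(\sigma)}\,\sigma
\]
preserve $V$. Let $\epsilon_p$ be the character of $G$ which is $-1$ if
$p\mid m(\sigma)$ and $1$ otherwise, and let $H_p$ be its kernel. The group $G$
acts by conjugation on the endomorphisms of $V$ and of $V_p=V\otimes\Q_p$. An
endomorphism $J$ has \emph{type} $\epsilon$ if
$\sigma J\sigma^{-1}=\epsilon(\sigma)J$ for all $\sigma$. Its adjoint is
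written $J^*$.

A \emph{solution at $p$} is an integral $\Z_p$-lattice $L$ on $V_p$ of level
$\ell_p$ with
\begin{equation}\label{sol}
\hs L=L\quad(\sigma\in H_p),\qquad \hs L^*=L\quad(\sigma\notin H_p).
\end{equation}
In the second case dualizing gives $\hs L=\ell_pL^*$. The completions of
$\Lambda$ are solutions. Call a triple \emph{soluble at $p$} if it has a
solution after the inner product is multiplied by a power of $p$. If $m$ is
onto and the triple is soluble everywhere, then $\ell$ occurs in dimension
$\dim V$. Indeed, any lattice on $V$ is a solution at almost all primes. One
positive rational factor provides the scalings needed at the other primes, and
there we replace its completions by solutions.

Let $p$ be odd. A subspace or lattice in $V_p$ is called \emph{stable} if it
is preserved by $\cO_p=\sum_{\sigma\in H_p}\Z_p\hs$. This ring is a quotient of
a twisted group ring in which the cocycle and the group order are units. It is
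therefore a product of matrix rings over unramified extensions of $\Z_p$. We
use two consequences. First, a stable lattice splits along the isotypic
components. Second, let $U$ be a nondegenerate stable subspace whose commutant
is $\Q_p$, or a quadratic algebra on which the adjoint is nontrivial. Then all
stable lattices on $U$ are multiples of one of them, $M$, by elements of the
commutant. In particular $M^*=cM$. Dualizing shows that $c/c^*$ is a unit, so
we may take $c\in\Q_p$. Thus $M$ is unimodular for a rescaled inner product.

\begin{thm}\label{jordan}
Let $L$ be a solution at an odd prime $p\mid\ell$. There is a self-adjoint
endomorphism $J_p\ne0$ of $L$, of type $\epsilon_p$, with $J_p^3=J_p$. It can
be chosen so that $J_p^2=1$ if $v_p(\ell)$ is odd, and so that
$L\cap\ker(J_p-1)$ is unimodular if $v_p(\ell)$ is even.
\end{thm}

\begin{proof}
Put $a=v_p(\ell)$ and take a Jordan splitting $L=M_0\perp\dots\perp M_a$, where
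$M_i^*=p^{-i}M_i$ and $M_a\neq0$. The lattices $F_i=L\cap p^iL^*$ induce a
filtration of $L/pL$ with layers
\[
P_i=F_i/(pF_{i-1}+F_{i+1})\cong M_i/pM_i .
\]
By \eqref{sol}, $\hs$ acts on each $P_i$ if $\sigma\in H_p$, and otherwise
$p^{-i}\hs$ induces an isomorphism $P_i\to P_{a-i}$. For odd $a$ let $\alpha_i$
be the sign of $a-2i$. For even $a$ put $\alpha_0=1$, $\alpha_a=-1$ and
$\alpha_i=0$ otherwise. Let $D_0$ act on $M_i$ as $\alpha_i$. Since
$\alpha_{a-i}=-\alpha_i$, the operator
\[
D=\frac1{\#G}\sum_{\sigma\in G}\epsilon_p(\sigma)\,\sigma D_0\sigma^{-1}
\]
preserves $L$ and $L^*$ and acts on $P_i$ as $\alpha_i$. It is self-adjoint of
type $\epsilon_p$. In each local factor of $\Z_p[D]$ it is congruent to one of
the $\alpha_i$. Hence $J_p=\lim_{r\to\infty} D^{p^r}$ exists and has the stated
properties.
\end{proof}

We shall also use the elementary constructions of \cite[Section~1]{QR}. The
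tensor product of strongly modular lattices of coprime levels is strongly
modular, and so is the diagonal lattice $\langle1,\ell_p\rangle$. Next, let
$\lambda_i\in W(\ell)$ be multiples of $\ell'$ with least common multiple
$\ell$, and let $n=\sum n_i$. We then call $(\ell,n)$ the \emph{sum} of the
pairs $(\lambda_i,n_i)$. If $\Lambda^{(i)}$ is strongly modular of level
$\lambda_i$ and dimension $n_i$, the orthogonal sum of the lattices
$(\ell/\lambda_i)^{1/4}\Lambda^{(i)}$ shows that $\ell$ occurs in dimension $n$.

\section{A joint bound}

Let $(V,G,m)$ come from an integral lattice $\Lambda$, and put
\[
t=d(I(\Lambda)/B(\Lambda)),\qquad u=d(B(\Lambda)).
\]
The $\epsilon_p$ generate the character group $\widehat I$ of $I(\Lambda)$.
Those with $p\mid\ell'$ generate a subgroup $Y$ of dimension $t$.

The formal elements $\hs$ span a $\Q$-form $R$ of the group algebra $\R G$, and
$V$ is an orthogonal sum of simple $R$-modules $E_i$. Let $\chi_i$ be the
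character of $G$ on $E_i\otimes\R$. The degrees of the simple factors of $R$
are character degrees of $G$, and their centres lie in a field generated by
2-power roots of unity and square roots of integers. So $\dim E_i$ is a power
of $2$. Each $\epsilon\in\widehat I$ defines an automorphism of $R$, so
$\epsilon\chi_i$ and $\chi_{i'}$ are equal or orthogonal. Put
\[
X_i=\{\epsilon\in\widehat I\mid \epsilon\chi_i=\chi_i\}.
\]
As observed in the proof of \cite[Theorem~3.1]{QR}, the value $\chi_i(\sigma)$
lies both in $\Q\sqrt{m(\sigma)}$ and in a 2-power cyclotomic field. It
therefore vanishes unless $m(\sigma)$ is a square or twice a square. Hence
$\epsilon_p\in X_i$ for all odd $p\mid\ell'$, and $(X_iY:X_i)\le2$.

Every $\epsilon\in X_i$ occurs in $\End E_i$ with multiplicity
$\langle\chi_i,\chi_i\rangle$, so $\#X_i\le(\dim E_i)^2$. Call $E_i$
\emph{full} if equality holds. Then $E_i$ is absolutely irreducible, and the
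common kernel of $X_i$ consists of the elements acting on $E_i$ as $\pm1$. For
these elements $m(\sigma)$ is a square, and on all others $\chi_i$ vanishes.
Thus $Y\subseteq X_i$ if $E_i$ is full. Consequently we always have
\begin{equation}\label{XY}
\#(X_iY)\le(\dim E_i)^2 .
\end{equation}

Put $E_i$ and $E_{i'}$ in the same \emph{family} if
$\chi_{i'}\in\widehat I\chi_i$. The members of a family $c$ share a group
$X_c=X_i$ and a dimension, which by \eqref{XY} is $2^{\lceil t/2\rceil+j}$ with
$j=j_c\ge0$. Let $b=b_c$ be their number. Let $Z_c$ be generated by $Y$ and all
$\epsilon\in\widehat I$ such that $\epsilon\chi_i=\chi_{i'}$ for some members
of $c$. If $\kappa\in\{0,1\}$ is the parity of $t$, then
\begin{equation}\label{Zc}
d(Z_c/Y)\le d(X_cY/Y)+b-1\le 2j+\kappa+b-1 .
\end{equation}
Here $b$ may be replaced by the number of distinct characters in $c$. The
operator $J_p$ maps $E_i\otimes\Q_p$ into the span of the summands with
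character $\epsilon_p\chi_i$. Therefore $\epsilon_p\in Z_c$ whenever $J_p$ is
nonzero on a member of $c$.

\begin{thm}\label{bound}
For every integral lattice $\Lambda\subset\R^n$, the numbers
$t=d(I(\Lambda)/B(\Lambda))$ and $u=d(B(\Lambda))$ satisfy \eqref{adm}.
\end{thm}

\begin{proof}
We have $n=2^{\lceil t/2\rceil}f$ with $f=\sum_c b_c2^{j_c}$. Consider for each
family the difference
\[
(1+\kappa/2)\,b\,2^j-(2j+\kappa+b-1).
\]
For $\kappa=0$ it is $0$ if $b=1$ and $j\in\{1,2\}$, it is $1$ if $j=0$, and it
is at least $1$ otherwise. For $\kappa=1$ it is $0$ if $(b,j)=(1,1)$, it is
$1/2$ if $(b,j)=(1,0)$, and it is at least $1$ otherwise. If $f$ is odd, some
family has $j=0$. So \eqref{Zc} gives the asserted bound for $d(Z/Y)$, where
$Z=\prod Z_c$. By Theorem~\ref{jordan}, $Z$ contains $\epsilon_p$ for every odd
$p$.

If the theorem fails, then $\epsilon_2\notin Z$ and $d(Z/Y)$ equals the bound.
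In this case $\ell'$ is odd and all our estimates are equalities. So every
$E_i$ is full and the product of the groups $Z_c/Y$ is direct. Moreover
$b_c=1$ and $X_c\ne Y$ for all families with at most one exception $c_0$.

For $c\ne c_0$ choose $\rho\in G$ in the kernel of all $Z_{c'}$ with $c'\ne c$,
but not in that of $X_c$. It is scalar on the summands outside $c$ and is not
scalar on the member of $c$. Hence some commutator $[\rho,\rho']$ acts as $-1$
on that member and as $1$ on all other summands.

Now take $\sigma$ in the kernel of $Z$ with $\epsilon_2(\sigma)=-1$. It acts on
each family by a single sign. Replacing $\sigma$ by $-\sigma$ if necessary, we
may assume that it is trivial on $c_0$. Then $\sigma$ is a product of the
commutators just found, which contradicts $\epsilon_2(\sigma)=-1$.
\end{proof}

The inequalities $t\le2v_2(n)$ and $t+u\le2[n/2]$ of \cite{QR} both follow. For
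$t>0$ we even get $t+u\le1+3n/4$, so for $n>4$ the value $2[n/2]$ requires
$I(\Lambda)=B(\Lambda)$. Theorem~\ref{general} will show that all $(n,t,u)$
allowed by \eqref{adm} are realized.

\section{Constructions}

We need two local criteria.

\begin{lem}\label{odd}
Let $p$ be odd, and suppose that the commutant of a triple is $\Q$ or an
imaginary quadratic field. The triple is soluble at $p$ if $p\nmid\ell$. It is
also soluble at $p$ if $\epsilon_p\ne1$ and $V_p$ has a self-adjoint involution
$J$ of type $\epsilon_p$; here no rescaling is needed if $v_p(\ell)$ is odd.
\end{lem}

\begin{proof}
The first case was treated in Section~1. In the second, put $U=\ker(J-1)$ and
take $\sigma\notin H_p$. Then $V_p=U\perp\hs U$, and every endomorphism of $U$
commuting with $\cO_p$ extends uniquely to one of $V_p$ commuting with $G$. So
after rescaling $U$ carries a stable unimodular lattice $M$, and $M\perp\hs M$
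is a solution. If $v_p(\ell)$ is odd, one of $M$ and $\hs M$ has a unimodular
multiple for the original inner product, and we start from that multiple.
\end{proof}

The next proof adapts the usual argument with a maximal invariant lattice or
code; compare \cite{BT}, \cite{GN}.

\begin{lem}\label{two}
Let $4\nmid\ell$ and $n=\dim V$. Suppose that some $\sigma\in G$ has
$\sigma^2=-1$, and that $4\mid n$ or $\ell/m(\sigma)$ is odd. If
$\ell_2\in m(G)$, there is a solution at $2$.
\end{lem}

\begin{proof}
The form $x\cdot\hs y$ is alternating, so $\det V\det\hs$ is a square. Hence
$v_2(\det V)\equiv v_2(\ell)n/2\pmod 2$.

Let $\tau=\hat\rho$ with $m(\rho)=\ell_2$, and let $\cO$ be the $\Z_2$-span of
all the similarities of the triple. If $\ell$ is even, the ideal $\tau\cO$ has
square $2\cO$. The similarities with odd multiplier act modulo $2$ through a
2-group. Thus $\cO$ has only one simple module, and this has order $2$.

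On the $\cO$-lattices of $V_2$ the map $L\mapsto L^\#=\tau L^*$ is an
inclusion-reversing involution. Choose $L$ maximal with $L\subseteq L^\#$. The
index is a square, by the congruence above. The form $x\cdot\tau^{-1}y$ induces
a nondegenerate pairing on $L^\#/L$ with values in $\Q_2/\Z_2$. The left and
right annihilators of a submodule agree, and by maximality no nonzero submodule
is isotropic. If $L^\#\neq L$, a simple submodule $\{0,x\}$ therefore has a
nonzero orthogonal complement, which contains a simple submodule $\{0,y\}$. But
then $\{0,x+y\}$ is an isotropic submodule. So $\tau L^*=L$. Together with
$\tau L\subseteq L$ and $\tau^2L=\ell_2L$, this shows that $L$ is a solution.
\end{proof}

Our triples will be obtained as follows. Let $A$ be the rational algebra
defined by generators $w_1,\dots,w_r$ which commute or anticommute in pairs and
satisfy $w_i^2=\pm\mu_i$, where the \emph{multipliers} $\mu_i$ lie in
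$W(\ell)$. The elements $\pm w_i/\sqrt{\mu_i}$ generate a finite 2-group $G$,
and the multipliers define $m:G\to W(\ell)$. In our cases $A$ will be simple.
Let $V$ be its simple module. Averaging gives a positive definite form on $V$
with $w_i^*w_i=\mu_i$, and so a triple. The monomial $\prod w_i^{x_i}$ is
self-adjoint or skew according as $Q(x)=0$ or $1$, for a quadratic form $Q$ on
$\F_2^r$ whose polar form records anticommutation. As usual, $Q$ is
\emph{hyperbolic} if it is equivalent to $x_1x_2+\dots+x_{r-1}x_r$.

\begin{lem}\label{cliff}
Let $Q$ be hyperbolic. Suppose that for each odd $p\mid\ell$ there is a
self-adjoint generator $w_p$, with multiplier a square in $\Q_p$, which
anticommutes with exactly those generators whose multiplier is divisible by
$p$. Then $A=\End V$, $\dim V=2^{r/2}$, and the triple is soluble at every odd
prime.
\end{lem}

\begin{proof}
A hyperbolic basis writes $A$ as a tensor product of quaternion algebras
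$(a_i,b_i)$ with $a_i,b_i\in W(\ell)$. These split over $\R$ and at odd
$p\nmid\ell$. For odd $p\mid\ell$ let the basis begin with $w_p$. Then $a_1$ is
a square in $\Q_p$ and $a_i,b_i$ are units for $i>1$. So $A$ splits at $p$, and
by reciprocity it splits everywhere. Now apply Lemma~\ref{odd}, taking for $J$
a multiple of $w_p$.
\end{proof}

For a graph $\Gamma$ without loops or multiple edges on the $s$ primes dividing
$\ell$, put
\[
Q_\Gamma(x)=\sum_{\{p,q\}\text{ an edge}}x_px_q,\qquad
m_p=\prod_{q\text{ adjacent to }p}\ell_q .
\]
Call $\Gamma$ \emph{residual} if $m_p$ is a square modulo $p$ for each odd
$p\mid\ell$ and, in case $4\mid\ell$, also $m_2\equiv1\pmod 8$. Call $\ell$
\emph{tight} if $s$ is even and there is a residual graph such that
\begin{itemize}
\item[(i)] $Q_\Gamma$ is hyperbolic, or
\item[(ii)] $\ell$ is even and squarefree, and deleting the vertex $2$ leaves a
form $Q_{\Gamma-2}$ whose polar form has a radical $\{0,\eta\}$ with
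$Q_{\Gamma-2}(\eta)=1$.
\end{itemize}
The following pairs $(\ell,n)$ will be called \emph{basic}.
\begin{itemize}
\item[(A)] $4\nmid\ell$ and $n=2^{[s/2]+1}$.
\item[(B)] $\ell$ is tight and $n=2^{s/2}$.
\item[(C)] $\ell=\ell'(k_1k_2k_3)^2$ is odd, the $k_i>1$ are powers of distinct
primes $p_i$, the number $t$ of primes dividing $\ell'$ is odd, and
$n=3\cdot2^{(t+1)/2}$. Moreover there is a graph $\Gamma$ on the primes
dividing $\ell'$ and one further vertex $0$, with the convention $\ell_0=1$,
such that $m_p$ is a square modulo each $p\mid\ell'$, one of $Q_\Gamma$ and
$Q_\Gamma+x_0^2$ is hyperbolic, and for some positive divisors $g,g'$ of
$2\ell'$
\[
\leg{gk_3}{p_1}=\leg{gk_3m_0}{p_2}=\leg{g'k_1k_2}{p_3}=1 .
\]
\end{itemize}

\begin{thm}\label{basic}
If $(\ell,n)$ is a basic pair, then $\ell$ occurs in dimension $n$.
\end{thm}

\begin{proof}
The level $1$ is trivial, so let $s>0$.

Case (A). Using $\langle1,\ell_p\rangle$ and tensor products with it, we may
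assume $s=2e+1\ge3$. Arrange all but one of the primes in pairs $p_i,q_i$. In
general put $z=\ell$. If however $\ell\equiv3\pmod4$ and at least two of the
$\ell_p$ are $\equiv3\pmod4$, let $p_1,q_1$ belong to two of these, ordered by
quadratic reciprocity so that $q_1$ is a square modulo $p_1$, and put
$z=\ell/\ell_{p_1}$. Define
\[
A=(\ell_{p_1},\ell_{q_1})\otimes\dots\otimes(\ell_{p_e},\ell_{q_e})\otimes F,
\qquad F=\Q(\zeta),\quad\zeta^2=-z .
\]
The generators are $\zeta$ and the standard generators of the quaternion
algebras. Their multipliers generate $W(\ell)$. Either $F\otimes\Q_2$ is a
field or all the quaternion algebras split at $2$. So $A$ splits at the places
of $F$ above $2$. It clearly splits at infinity and above the odd $p\nmid\ell$.

Let $p\mid z$ be odd. If a quaternion generator has square $\ell_p$, multiply
it by $\zeta/\ell_p$. This gives $A=A'\otimes F$, where $A'$ is a tensor
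product of quaternion algebras with parameters prime to $p$. So
$A'\otimes\Q_p=\End U$ for some $U$. On each factor the involution $*$ fixes a
pure quaternion, so on $\End U$ it is adjoint to a symmetric form. If
$p=p_1\nmid z$, all the original quaternion algebras split at $p$. Thus $A$ is
a matrix algebra over $F$, and $\dim V=2^{e+1}$.

For odd $p\mid z$ we have $V_p=U\otimes F$. The inner product is a
$\Q_p$-multiple of the product of the form on $U$ and the norm form, because
both induce $*$. Conjugation on the factor $F$ is then a self-adjoint
involution of type $\epsilon_p$. For $p=p_1\nmid z$, a multiple of the
generator with square $\ell_{q_1}$ is such an involution. Lemmas~\ref{odd}
and~\ref{two} now apply.

Case (B)(i). Take generators $w_p$ with $w_p^2=m_p$, anticommuting along the
edges of $\Gamma$. The adjacency matrix is invertible over $\F_2$, so $m$ is
onto. Lemma~\ref{cliff} deals with the odd primes. If $4\nmid\ell$,
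Lemma~\ref{two} applies; for $s=2$ note that the product of the two generators
is skew with multiplier $\ell$.

If $4\mid\ell$, let $U\subset V_2$ be an eigenspace of the involution
$w_2/\sqrt{m_2}$. After rescaling it carries a unimodular lattice $M$ invariant
under the $\hs$ with $\sigma\in H_2$. For $s=2$ this holds because $U$ is a
line. For $s\ge4$ the form $Q_\Gamma$ vanishes on no hyperplane, so $H_2$
contains an element of square $-1$, and the proof of Lemma~\ref{two} for odd
level applies to $H_2$ acting on $U$. Then $M\perp\hs M$, with
$\sigma\notin H_2$, is a solution.

Case (B)(ii). Here $s\ge4$. Take the $w_p$ as before for odd $p$ only. Choose
$q$ with $\eta_q=1$, and add a generator $w_0$ with $w_0^2=\pm q$ which
anticommutes only with $w_q$. The form $Q$ is nondegenerate. Changing the sign
of $w_0^2$ changes its Arf invariant by $Q(\eta)=1$, so we can make it
hyperbolic, and Lemma~\ref{cliff} applies. The $\epsilon_p$ for odd
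$p\mid\ell$ are independent, being the types of the $w_p$.

The monomial belonging to $\eta$ is skew and commutes with all these $w_p$. So
it has a rational multiple $\iota$ with square $-2$ or $-1$. In the first case
$m$ is onto. In the second case adjoin $\rho=(1+\iota)/\sqrt2$ to $G$, with
$m(\rho)=2$. It normalizes $G$, has square $\iota\in G$, and commutes with the
$w_p$ for odd $p$. Thus $m$ becomes surjective and Lemma~\ref{odd} still
applies. In both cases Lemma~\ref{two} gives a solution at $2$.

Case (C). Take generators for the vertices of $\Gamma$ as in (B)(i), but with
$w_0^2=\pm m_0$ and the sign chosen to make $Q$ hyperbolic. Lemma~\ref{cliff}
gives a triple of level $\ell'$ with space $E$ and group $G_0$, which we scale
to have solutions at all odd primes. The type $\delta$ of $w_0$ is independent
of the $\epsilon_p$, $p\mid\ell'$. Put
\[
V=E\otimes\langle gk_3,\,1,\,g'k_1k_2\rangle,\qquad
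G=G_0\times\{\diag(\theta,1,\theta')\mid\theta,\theta'=\pm1\},
\]
and extend $m$ to a surjection onto $W(\ell)$ by setting
$\epsilon_{p_1}=\theta$, $\epsilon_{p_2}=\theta\delta$,
$\epsilon_{p_3}=\theta'$. At odd primes other than the $p_i$, each of the three
copies of $E$ has a solution. At $2$ we use Lemma~\ref{two}.

At $p=p_1,p_2,p_3$ respectively, the map
\[
\phi=\sqrt{gk_3},\qquad \phi=\sqrt{gk_3/m_0}\;w_0,\qquad \phi=\sqrt{g'k_1k_2}
\]
is an isometry of the first, first, or third copy of $E\otimes\Q_p$ onto the
second, and it has type $\epsilon_p$. Let $M$ be the unimodular solution for
$E$ at $p$, and put $M_\pm=\{x\pm\phi x\mid x\in M\}$. Then
$M_+\perp k_iM_-\perp M$, with the last summand in the remaining copy, is a
solution at $p_i$.
\end{proof}

\section{Odd and squarefree levels}

We now show that these constructions account for all dimensions. Let $\Lambda$
be strongly modular of odd or squarefree level, and keep the notation of
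Section~2. The $\epsilon_p$, $p\mid\ell$, are a basis of $\widehat I$.

Let $E$ be one of the summands $E_i$, with character $\chi$ and group $X$, and
suppose that it is absolutely irreducible. For $\epsilon\in X$ its
endomorphisms of type $\epsilon$ form a line $\Q w_\epsilon$. Write
\[
w_\epsilon^*=(-1)^{Q(\epsilon)}w_\epsilon,\qquad
w_\epsilon^*w_\epsilon=\mu(\epsilon).
\]
The $w_\epsilon$ commute up to sign, $Q$ is a quadratic form on $X$ whose polar
form records these signs, and $\mu$ is multiplicative modulo squares. Let $p$
be odd with $\epsilon_p\in X$. If $E$ has odd multiplicity in $V$ and $J_p^2=1$
on its isotypic component, then
\begin{equation}\label{local}
Q(\epsilon_p)=0,\qquad \mu(\epsilon_p)\in\Q_p^{\times2}.
\end{equation}
Indeed, on that component $J_p=w_{\epsilon_p}\otimes J'$, where $J'$ is
invertible on a quadratic space of odd dimension. So $J'$ is not skew, which
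gives the first assertion. The second follows by taking determinants in
$\mu(\epsilon_p)J'^2=1$.

If $E$ is full, the $w_\epsilon$ are a basis of $\End E$, and counting the
self-adjoint ones shows that $Q$ is hyperbolic. In this case commutators in $G$
act as $\pm1$ and the $\hs$ span $\End E$, so each $w_\epsilon$ is proportional
to some $\hs$. Whenever this last property holds, $\mu(\epsilon)$ lies in
$W(\ell')$ modulo squares, and for $q\mid\ell'$ with $\epsilon_q\in X$
\begin{equation}\label{anti}
v_q(\mu(\epsilon))\text{ is odd}\iff
w_\epsilon w_{\epsilon_q}=-w_{\epsilon_q}w_\epsilon .
\end{equation}

\begin{lem}\label{tight}
Let $\lambda\in W(\ell)$ be a multiple of $\ell'$ with $r$ prime factors, and
let $E$ be any summand of odd multiplicity and dimension $2^{r/2}$. Suppose
that for all odd $p\mid\lambda$ we have $\epsilon_p\in X$, and $J_p^2=1$ on the
isotypic component of $E$. Then $\lambda$ is tight.
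\end{lem}

\begin{proof}
Suppose first that $\epsilon_p\in X$ for all $p\mid\lambda$. Then $E$ is full.
Let $\Gamma$ record the anticommutation of the $w_{\epsilon_p}$. By
\eqref{local} and \eqref{anti} it is residual, and $Q=Q_\Gamma$ except possibly
for the square of the variable at the prime $2$. If that term is present, let
$\eta$ span the radical of the polar form of $Q_{\Gamma-2}$. The Arf invariants
of $Q$ and $Q_\Gamma$ differ by $Q(\eta)$, so (i) or (ii) holds.

Otherwise $\lambda=\ell$ is even and squarefree, and $X$ is generated by the
$\epsilon_p$ with $p$ odd. Its common kernel $N=\{\sigma\mid m(\sigma)\le2\}$
has index $2^{r-1}$ in $G$. As $\epsilon_2\notin X$, some $\rho\in N$ has
irrational trace on $E\otimes\R$. The centralizer $C$ of $N$ in
$\End(E\otimes\R)$ has dimension $2^{r-1}\langle\chi,\chi\rangle$ and is a
proper subalgebra. So $E$ is absolutely irreducible and the $w_\epsilon$ are a
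basis of $C$.

Let $K\subset\End(E\otimes\R)$ be the span of $N$. Since $\chi$ vanishes
outside $N$, the spaces $K\sigma$, $\sigma\in G/N$, are mutually orthogonal for
the trace form. They span $\End(E\otimes\R)$, so $\dim K=2$. The trace of
$\rho$ excludes $K\cong\R\times\R$. Hence $K\cong\C$, and $K$ is the centre of
$C$. For $\sigma\in G$, the square $\sigma^2$ is a 2-power root of unity in $K$
with rational trace, so a fourth root of unity. In particular $\rho$ acts as a
primitive eighth root of unity.

The algebra $C$ is the sum of those $K\sigma$ which centralize $K$, and each of
them is invariant under conjugation by $G$. As the $w_\epsilon$ have distinct
types, each has the form $\gamma\sigma$ with $\gamma\in K$. Since
$\gamma^2\sigma^2$ is real, $\gamma$ is a real multiple of a power of $\rho$.
So $w_\epsilon$ is proportional to an element of $G$, and \eqref{anti} holds.
Join an odd prime $p$ to $q$ when $v_q(\mu(\epsilon_p))$ is odd. By
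\eqref{local} and \eqref{anti} this defines a residual graph with
$Q_{\Gamma-2}=Q$. It satisfies (ii) because the centre of $C$ is $\C$.
\end{proof}

\begin{thm}\label{main}
An odd or squarefree level $\ell$ occurs in dimension $n$ if and only if
$(\ell,n)$ is a sum of basic pairs. In particular, let $\ell$ be squarefree
with $s$ prime factors. The dimensions in which it occurs are the multiples of
$2^{s/2}$ if $\ell$ is tight, and the multiples of $2^{[s/2]+1}$ otherwise.
\end{thm}

\begin{proof}
Sufficiency follows from Theorem~\ref{basic}. For necessity, assign each
$p\mid\ell''$ to one family on which $J_p$ is nonzero. Fix a family $c$, let
$S$ be the set of primes assigned to it, and put
$\lambda=\ell'\prod_{p\in S}\ell_p$ and $f_c=b2^j$. It suffices to write
$(\lambda,2^{\lceil t/2\rceil}f_c)$ as a sum of basic pairs.

Measure dimensions in units of $2^{\lceil t/2\rceil}$. For even $t$, a pair (A)
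accommodates up to one prime of $S$ in two units and up to three in four units.
For odd $t$, it accommodates none in one unit and up to two in two units. So
pairs (A) suffice if $t$ and $f_c$ are even and $\#S\le[3f_c/4]$, or if $t$ is
odd and $\#S\le2[f_c/2]$. By \eqref{Zc} we have $\#S\le2j+\kappa+b-1$, and this
leaves three cases.

Case $b=1$, $\#S=2j+\kappa>0$. Here $\ell$ is odd, and $X_c$ contains
$\epsilon_p$ for all $p\mid\lambda$. So the member of $c$ is full. On it each
$J_p^2$, $p\mid\lambda$, is a nonzero idempotent scalar. By Lemma~\ref{tight}
our pair is of type (B).

Case $t$ even, $j=0$. If all multiplicities in $c$ are even, then $b$ is even
and $\#S\le b/2-1$, so pairs (A) suffice. Otherwise $\ell'$ is tight by
Lemma~\ref{tight}. Adding a disjoint edge shows that $\ell'\ell_p\ell_q$ is
tight for distinct $p,q\in S$. Since $\#S\le b-1$, these pairs (B) and at most
one pair (A) suffice.

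Case $t$ odd, $j=0$, $\#S=b\ge3$ odd. Again $\ell$ is odd. We are done if
$\ell'\ell_p$ is tight for some $p\in S$, or if three primes of $S$ give a pair
(C), because the other primes can be taken two at a time. Assume that neither
happens.

Equality holds throughout \eqref{Zc}. So the members $E_1,\dots,E_b$ of $c$ are
full, $(X_c:Y)=2$, and $\chi_i=\theta_i\chi_1$, where $\theta_1=1$ and
$\theta_2,\dots,\theta_b$ are independent modulo $X_c$. Moreover the
$\epsilon_p$, $p\in S$, are a basis of $Z_c/Y$. None of them lies in $X_c$, for
otherwise Lemma~\ref{tight} would make $\ell'\ell_p$ tight. Hence
\[
\epsilon_p=\theta_i\theta_{i'}\xi_p,\qquad \xi_p\in X_c,
\]
for a unique pair $\{i,i'\}$ with $i\ne i'$. Regard $p$ as an edge joining $i$
and $i'$. This gives a multigraph with $b$ vertices and $b$ edges. It is
connected, since the $\epsilon_p$ generate $Z_c/X_c$.

Let $E$ be $E_1$, rescaled so that at each odd $q\nmid\ell'$ it has a
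unimodular lattice invariant under all $\hs$. This is possible by Section~1,
applied to the $\ell'$-part of $m$. Identify $E_i$ with $E$, with the action
twisted by $\theta_i$ and the inner product multiplied by $c_i\in\Q_{>0}$. Put
$k_q=\sqrt{\ell_q}$ for $q\nmid\ell'$. We determine the parity of $v_q(c_i)$
for odd $q\nmid\ell'$, writing $L=\Lambda\otimes\Z_q$.

If $q$ is not an edge at $i$, then $E_i\otimes\Q_q$ is an absolutely
irreducible isotypic component for $\cO_q$. So $L$ meets it in an orthogonal
summand with a single Jordan component, whose scale is $k_q$ by \eqref{sol}.
Thus $v_q(c_i)\equiv v_q(k_q)\pmod2$.

If $q$ joins $i$ and $i'$, then $(E_i\perp E_{i'})\otimes\Q_q$ is an isotypic
component, with two absolutely irreducible summands. The operator $J_q$ maps
the first isometrically onto the second, by a multiple of $w_{\xi_q}$. Hence
$c_ic_{i'}\mu(\xi_q)$ is a square in $\Q_q$. The graph of this isometry is a
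copy of $E\otimes\Q_q$ scaled by $2c_i$. By Theorem~\ref{jordan} it meets $L$
in a stable unimodular lattice, so $v_q(c_i)$ is even.

Let $\Delta$ be the group of square classes of the positive divisors of
$2\ell'$. We have shown that, modulo squares,
$c_i=g_i\sqrt{\ell''}\prod_q k_q$, where $g_i\in\Delta$ and $q$ runs over the
edges at $i$. For the edge $p$ joining $i$ and $i'$ this yields
\begin{equation}\label{edge}
\psi_p\bigl(g_ig_{i'}\mu(\xi_p)\bigr)\prod_q\leg{k_q}{p}=1 .
\end{equation}
Here $\psi_p$ is the Legendre symbol modulo $p$ on $\Delta$, and $q$ runs over
the edges with exactly one end in $\{i,i'\}$.

Choose a cycle, possibly of length two. The product $\delta$ of the $\xi_p$
along it equals that of the $\epsilon_p$, so $\delta\in X_c\setminus Y$. By
\eqref{local} and \eqref{anti}, the operators $w_\delta$ and $w_{\epsilon_q}$,
$q\mid\ell'$, define a graph as required in (C), with $m_0=\mu(\delta)$ modulo
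squares. Only the three displayed symbols in (C) can fail.

No $\psi_p$, $p\in S$, is trivial. For the zeros of the hyperbolic form $Q$
generate $X_c$, so one of them lies outside $Y$. If $\psi_p$ were trivial,
using this zero as the vertex $p$ would make $\ell'\ell_p$ tight. Thus $g'$ in
(C) can always be found. Since $g$ cannot, all $\psi_p$ are equal to one
character $\psi$, and
\[
\leg{k_q}{p}\leg{k_q}{p'}=-\psi(m_0)\qquad\text{for distinct }p,p',q\in S.
\]
Multiply \eqref{edge} along the cycle. The first factors give $\psi(m_0)$, and
each $q$ appears for an even number of $p$. If $\psi(m_0)=-1$, the symbols
cancel in pairs, which is absurd. If $\psi(m_0)=1$, then for fixed $q$ the
$b-1$ symbols $\leg{k_q}{p}$ are pairwise different, so $b=3$. The multigraph
is then a triangle, or a double edge with one further edge attached.
Accordingly three primes $q$, or one, contribute $-1$ to the product. This is
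again absurd.
\end{proof}

Thus every product of three distinct primes occurs in dimension $4$, of five in
dimension $8$, and of seven in dimension $16$. For $s=2$, tightness is the
condition of mutual quadratic residues from \cite{Q}, \cite{R}. For $s=4$ the
graphs satisfying (i) are two disjoint edges, a path with three edges, and a
triangle with one edge attached.

If $\ell$ is a product of distinct odd primes which are nonresidues of each
other, all degrees in a residual graph are even. Its adjacency matrix is then
singular, so $\ell$ is not tight. Hence the larger minimal dimension
$2^{s/2+1}$ is needed for some levels for every even $s>0$. The same parity
argument excludes (i) for $2\cdot5\cdot13\cdot37$. This level nevertheless
occurs in dimension $4$, because the triangle on its odd primes satisfies (ii).

The pairs (C) cannot be omitted. The level $3(7\cdot17\cdot31)^2$ occurs in
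dimension $6$, as one sees with $(p_1,p_2,p_3)=(31,17,7)$, $m_0=3$ and
$g=g'=1$. No pair (B) is available here, since $3$ is a nonresidue of each
$p_i$. As $2$ is a residue of each $p_i$, the level $3(7\cdot17\cdot31)^4$ does
not occur in dimension $6$.

\section{Arbitrary levels}

Let $\ell$ be any positive integer, and let $t$ and $u$ count the primes
dividing $\ell'$ and $\ell''$. Call $\ell$ \emph{regular} if it occurs in every
dimension $n$ satisfying \eqref{adm}.

\begin{thm}\label{general}
If $n$ satisfies \eqref{adm}, then $\ell$ occurs in dimension $2n$. Regular
levels exist for all $t,u\geq 0$, and the regular levels have natural density
one.
\end{thm}

\begin{proof}
Every square with at most two prime factors occurs in dimension $2$; for two
primes use (B) with a single edge. Taking tensor products and sums we obtain
the following rule. If $\ell'$ occurs in dimension $n_0$, then $\ell$ occurs in
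dimension $n_0f$ whenever $u\le2[f/2]$. If in addition all $\ell'\ell_p$,
$p\mid\ell''$, occur in dimension $n_0$, then $u\le[3f/2]$ suffices.

For odd $\ell'$ the first assertion follows from this rule and (A), with
$n_0=2^{[t/2]+1}$. For even $\ell'$ apply the rule and (A) to the odd level
$\ell/\ell_2$, with $n_0=2^{\lceil t/2\rceil}$. That level occurs in dimension
$n$, and we tensor with $\langle1,\ell_2\rangle$.

If the primes dividing $\ell$ are $\equiv1\pmod4$ and residues of each other,
every perfect matching on a set of them is residual. The rule, with (A) and
(B), then shows that $\ell$ is regular. Dirichlet's theorem provides such
levels for all $t,u$.

Now suppose that $\ell$ is divisible exactly once by each of eleven primes
$q_1,\dots,q_6,r_1,\dots,r_5\equiv1\pmod4$, where the $q_i$ are residues of
each other and the $r_i$ are nonresidues modulo $q_1$. We claim that $\ell$ is
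tight if $s$ is even.

Consider the graphs on the $h=s-6$ primes other than the $q_i$ which satisfy
the residual conditions except at an even number of the $r_i$. Their adjacency
matrices form an $\F_2$-space $\mathcal C$ of alternating matrices. The prime
$2$ imposes at most two equations, so the codimension is at most $h-3$. By
orthogonality of characters, the mean of $\#\ker C$ over $C\in\mathcal C$ is
\[
2^{-h}\,\#\{(x,y)\mid x\wedge y\in\mathcal C^\perp\}
\le 2^{-h}(3\cdot2^h+6\cdot2^{h-3})<4 .
\]
Since all these kernels have even dimension, some $C$ is invertible. (Sharper
results on such spaces are known; see \cite{M}.) Join $q_1$ to $q_2$ and to
those $r_i$ where the condition fails. The graph becomes residual, and its form
acquires a hyperbolic plane. On $q_3,\dots,q_6$ place either two disjoint edges
or the complete graph. These have nondegenerate forms with different Arf
invariants, so one choice gives (i). This proves the claim.

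Every $\ell$ containing eleven such primes is regular. For even $t$ apply the
claim to $\ell'$. For odd $t$ apply it to the $\ell'\ell_p$. The level $\ell'$
itself then occurs in dimension $2^{(t+1)/2}$, by (A) if it is odd, and by the
claim for $\ell'/\ell_2$ and a tensor product if it is even.

Finally, given some of the eleven primes, any new prime in a suitable reduced
residue class can serve as the next one. The product of the numbers
$1-p^{-1}+p^{-2}$ over such a class is zero. So the class contains a finite set
of new primes such that all integers, apart from a set of arbitrarily small
density, are divisible exactly once by one of them. Repeating this eleven
times, with finitely many choices at each stage, shows that almost all integers
contain eleven primes as above.
\end{proof}

\section{Indecomposable lattices}

The lattices used in \cite{QR} to attain $2[n/2]$ for general $n$ are
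orthogonal sums; an indecomposable one is given there for $n=3$.

\begin{thm}
For every $n$ there is an orthogonally indecomposable strongly modular lattice
of dimension $n$ whose level has $2[n/2]$ prime factors.
\end{thm}

\begin{proof}
We choose a group $G$ of signed permutation matrices and some symmetric
integral matrices $J$ with $J^3=J$, each of which has a type. For odd $n$ let
$G$ be the diagonal group. For $1\le i<n$ take the matrix which interchanges
the $i$-th and $(i+1)$-st basis vectors and kills the others.

For even $n$ put
$x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$y=\diag(1,-1)$. Divide the coordinates into blocks of size $4$ and at most one
block of size $2$. On a block of size $4$ take the matrices $x\otimes1$,
$y\otimes1$, $1\otimes x$, $1\otimes y$ and the group they generate. On a block
of size $2$ take the matrix $y$ and the group $\langle x,y\rangle$. Extend the
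matrices by zero, and let $G$ be the direct product of the groups.

Label the chosen matrices $J_p$ by distinct odd primes, let $\epsilon_p$ be
their types, and put $L_p=p^{J_p}\Z_p^n$. Then $L_p^*=p^{-J_p}\Z_p^n$. So
$\sigma L_p$ is $L_p$ or $L_p^*$ according as $\epsilon_p(\sigma)$ is $1$ or
$-1$. For even $n$ let $L_2$ be the completion of
$D_n^+=D_n+\Z(\frac12,\dots,\frac12)$. If $4\mid n$, it is unimodular and
$G$-invariant. If $n\equiv2\pmod4$, an odd number of sign changes takes it to
its dual, and the parity of this number defines one more character
$\epsilon_2$. At all other primes put $L_p=\Z_p^n$.

We have defined $2[n/2]$ characters. Their common kernel is $\{\pm1\}$ for odd
$n$, and consists of the elements acting by a sign on each block for even $n$.
Its index shows that they are independent. Let $k$ be the product of the $p^2$
over the labels $p$, doubled if $n\equiv2\pmod4$. Multiply the inner product by
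$k$. The lattice $\Lambda$ with completions $L_p$ then has level $k^2$, and it
is strongly modular by \eqref{sol}.

Suppose that $\Lambda$ is decomposable. Its splitting into indecomposable
summands is unique by Eichler's theorem, and all $\Lambda_m$ split along the
same subspaces. So $G$ permutes these subspaces and acts on the group of their
sign changes modulo $\pm1$. This is an action of a 2-group on a nontrivial
2-group, so it has a nontrivial fixed point. We obtain an orthogonal involution
$\rho\ne\pm1$ such that $(1+\rho)/2$ preserves $\Lambda$ and
$\sigma\rho\sigma^{-1}=\pm\rho$ for all $\sigma\in G$.

We claim that $\rho\in G$. For odd $n$ the determinant excludes the minus sign,
so $\rho$ is diagonal. For even $n$ the sign change of a block is a commutator
in $G$, so $\rho$ preserves the blocks. On a block the group elements, taken up
to sign, form a basis of the matrix algebra with pairwise distinct types. So
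$\rho$ agrees there with a group element, and the claim follows.

Since $\rho$ preserves $\Lambda$, it lies in the kernel of all $\epsilon_p$.
For odd $n$ this gives $\rho=\pm1$, a contradiction. For even $n$ it makes
$(1+\rho)/2$ the projection onto a proper nonempty union of blocks. Such a
projection takes $(\frac12,\dots,\frac12)$ out of $L_2$, again a contradiction.
\end{proof}

\begin{thebibliography}{QR}

\bibitem[BT]{BT} E. Bayer-Fluckiger, L. Taelman, Automorphisms of even
unimodular lattices and equivariant Witt groups, J. Eur. Math. Soc. 22 (2020),
3467--3490.

\bibitem[GN]{GN} A. G\"unther, G. Nebe, Automorphisms of doubly-even self-dual
binary codes, Bull. London Math. Soc. 41 (2009), 769--778.

\bibitem[M]{M} R. Meshulam, Maximal rank in matrix spaces via graph matchings,
Linear Algebra Appl. 529 (2017), 1--11.

\bibitem[N]{N} G. Nebe, The normaliser action and strongly modular lattices,
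Enseign. Math. 43 (1997), 67--76.

\bibitem[Q]{Q} H.-G. Quebbemann, Atkin-Lehner eigenforms and strongly modular
lattices, Enseign. Math. 43 (1997), 55--65.

\bibitem[QR]{QR} H.-G. Quebbemann, E. M. Rains, On the involutions fixing the
class of a lattice, J. Number Theory 101 (2003), 185--194; arXiv:math/0301308.

\bibitem[R]{R} E. M. Rains, Class groups and modular lattices, J. Number Theory
88 (2001), 211--224.

\bibitem[RS]{RS} E. M. Rains, N. J. A. Sloane, The shadow theory of modular and
unimodular lattices, J. Number Theory 73 (1998), 359--389.

\end{thebibliography}

\end{document}
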